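\documentclass[journal,12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\E}{\mathbf{E}}

\begin{document}

\title{Heavy Traffic Equilibria in Resource Sharing Games: A Proof by the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wu, Bui and Johari studied a queue in which jobs pay for their share of a
single server. They showed that this game has a unique {\em heavy traffic
equilibrium}, given by an explicit formula, and that deviations from it are
asymptotically unprofitable in the true queue. Their proof rests on a state
space collapse theorem for the joint distribution of the queue lengths. We
give a short, self-contained proof that uses only mean values. The collapse
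theorem is replaced by one subtraction: we compare the linear equation for the
mean processing time at the two priorities where priority times processing
time is smallest and largest. The argument also bounds the gain from any
deviation by a constant that stays finite as the load approaches capacity.
\end{abstract}

\section{Introduction}\label{sec:intro}

When a congested service sells priority, what one user ought to pay depends on
a delay that is determined by the payments of everyone else. A basic model of
this situation is the {\em discriminatory processor sharing} (DPS) queue of
Kleinrock \cite{kle67}, in which all jobs are served at once, at speeds
proportional to their priorities. Wu, Bui and Johari \cite{wbj} let every job
buy its own priority, with several classes of jobs that differ in their cost
of delay.

The mean delays in this game are known only implicitly. The approach of
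\cite{wbj} is to replace them by an explicit approximation, and to call an
equilibrium of the resulting game a {\em heavy traffic equilibrium} (HTE). The
main result has two parts. The HTE exists, is unique and has a closed form
\cite[Theorem~5]{wbj}; and it is asymptotically an equilibrium of the true
game as the load $\rho$ tends to one \cite[Theorem~6]{wbj}.

The first part is a calculus exercise. The difficulty is in the second, where
the approximate delay must be compared with the true one. In \cite{wbj} this
takes three steps: a recursion over the states of the queue is solved to
express the delay through mean queue lengths; the state space collapse theorem
of Rege and Sengupta \cite{rs} supplies the limiting joint distribution of
those queue lengths; and a second moment bound turns convergence in
distribution into convergence of means.

We show that the distribution is not needed. Let $V(\beta)$ be the mean
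processing time at priority $\beta$. The approximation says that
$\beta V(\beta)$ is nearly constant. Adding up the work done during one job's
stay gives a linear equation for $V$, which can be written in terms of
differences of $\beta V(\beta)$ with positive coefficients. At a maximum or a
minimum these differences all have the same sign and cannot cancel, so they
must be small.

Earlier work enters as follows. The linear equation is known. It is due to
Fayolle, Mitrani and Iasnogorodski \cite{fmi} for jobs that use the priority
of their class. For a deviating job it is due to Haviv and van der Wal
\cite{hw97} with one class, and to \cite{wbj} with several. We derive it by
comparing a tagged job with one other job at a time. This is a familiar mean
value argument; see \cite{hw07} for the nonpreemptive analogue, and
\cite{hw08} for another elementary derivation for DPS. Osipova \cite{osi}
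works directly with the same equations in order to compare priority vectors.

As for heavy traffic, Rege and Sengupta \cite{rs} obtain their limit from
equations for all moments of the queue lengths, and van Kessel,
N\'u\~nez-Queija and Borst \cite{knb} treat phase-type requirements. Verloop,
Ayesta and N\'u\~nez-Queija \cite{van} give a more direct proof, by passing to
the limit in a partial differential equation for the generating function. Wang
et al.\ \cite{wmsy} use Lyapunov drift, in a network model containing DPS, to
bound the mean distance from the collapsed state space by
$O((1-\rho)^{-1/2})$. These works describe the random queue length vector,
which is more than the game requires. Bounding an oscillation by looking at a
maximum and a minimum is a classical device for equations with positive
kernels, as in the convergence proof for finite Markov chains. We are not
aware of its earlier use for this heavy traffic limit.

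The paper makes two contributions.

{\em (1) An elementary proof.} We prove both parts of the main result of
\cite{wbj}, for any number of classes and all pricing exponents. No theorem
about DPS is assumed. We use only textbook facts: basic properties of Poisson
arrivals and exponential variables, Little's law, and the M/M/1 queue.

{\em (2) An explicit error.} The same proof bounds the error in the processing
time at every load. It follows that the gain from deviating is at most $O(1)$,
uniformly over deviations. The bound in \cite{wbj} is $o(1/(1-\rho))$ for each
fixed deviation factor.

Section~\ref{sec:model} sets up the game and states the linear equation.
Section~\ref{sec:ht} contains the error estimate and the main result.
Section~\ref{sec:eff} records the bound on the price of anarchy, and
Section~\ref{sec:dis} discusses the scope of the method. All proofs are
collected in the Appendix.

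\section{Resource Sharing Game}\label{sec:model}

The model is the job level game of \cite{wbj}. A server works at unit speed.
Jobs of classes $i=1,\dots,K$ arrive in independent Poisson streams of rates
$\lambda_i>0$, with independent exponential service requirements of mean
$1/\mu$. Put $\lambda=\sum_i\lambda_i$, $\rho_i=\lambda_i/\mu$ and
$\rho=\lambda/\mu$, and assume $\rho<1$. Each job picks a priority $\beta>0$
without seeing the queue and pays $\beta^\alpha$, where $\alpha>0$ is fixed.
Its speed of service is $\beta$ divided by the sum of the priorities of all
jobs present. A class $i$ job also loses $c_i$ per unit of time in the system,
where $c_1>\dots>c_K>0$.

Suppose that class $i$ uses priority $\beta_i$, and write
$\bb=(\beta_1,\dots,\beta_K)$. The {\em processing time} $V(\beta;\bb)$ is the
expected time in the system of a single job of priority $\beta$ that enters
the stationary queue. We write $V(\beta)$ when $\bb$ is understood.

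Let $N_i$ be the stationary number of class $i$ jobs. Poisson arrivals see the
stationary distribution, so Little's law gives $\E N_i=\lambda_iV(\beta_i)$.
Departures occur at total rate $\mu$ whenever the system is nonempty, so the
total number of jobs evolves as an M/M/1 queue \cite{kle75}. Hence
\begin{equation}\label{eq:total}
\sum_i\lambda_iV(\beta_i)=\sum_i\E N_i=\frac{\lambda}{\mu-\lambda}.
\end{equation}

\subsection{Nash Equilibrium}

\begin{definition}
The vector $\bb$ is a {\bf Nash equilibrium} if, for every $i$, the priority
$\beta_i$ minimizes $c_iV(\beta;\bb)+\beta^\alpha$ over $\beta>0$.
\end{definition}

A class $i$ job that multiplies its priority by $\delta$ obtains the
{\em gain}
\[
G_i(\delta;\bb)=c_iV(\beta_i;\bb)+\beta_i^\alpha
-c_iV(\delta\beta_i;\bb)-(\delta\beta_i)^\alpha .
\]
Thus $\bb$ is a Nash equilibrium exactly when no gain is positive.

\subsection{Characterizing Processing Times}

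The time a job spends in the system is its own service plus the service given
to others while it is there. Taking expectations gives the following known
equation \cite{fmi,hw97,wbj}.

\begin{lemma}\label{lem:mean}
For every $\beta>0$, the processing time $V(\beta)$ is finite and
\begin{equation}\label{eq:mean}
\mu V(\beta)=1+\sum_i\frac{\lambda_i\beta_i}{\beta+\beta_i}
\bigl[V(\beta_i)+V(\beta)\bigr].
\end{equation}
\end{lemma}

Zero is not an admissible priority, but \cite[Theorem~6]{wbj} allows the
factor $\delta=0$. To cover it, we set $V(0)=\lim_{\beta\downarrow0}V(\beta)$.
By \eqref{eq:total} and \eqref{eq:mean}, this limit is $1/(\mu(1-\rho)^2)$.

\section{Heavy Traffic Approximation}\label{sec:ht}

\subsection{Approximating the Processing Time}

\begin{definition}[\cite{wbj}]
The {\bf heavy traffic processing time} is $V^{HT}(\beta;\bb)=h/\beta$, where
\[
h=h(\bb)=\frac{1}{(\mu-\lambda)\gamma},\qquad
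\gamma=\gamma(\bb)=\frac1\lambda\sum_i\frac{\lambda_i}{\beta_i}.
\]
\end{definition}

For fixed priorities, $V^{HT}$ grows like $1/(1-\rho)$. The next theorem,
which is the new step, shows that its error stays bounded.

\begin{theorem}\label{thm:error}
Let $\beta>0$, and let $\kappa$ be the ratio of the largest to the smallest of
$\beta,\beta_1,\dots,\beta_K$. At every load $\rho<1$,
\[
\bigl|V(\beta;\bb)-V^{HT}(\beta;\bb)\bigr|\le\frac{2\kappa^2}{\lambda}.
\]
\end{theorem}

The priorities enter the bound only through their ratios. It can therefore be
applied directly at the equilibrium below, whose priorities diverge as
$\rho\to1$ but keep fixed ratios.

\subsection{Heavy Traffic Equilibrium}

\begin{definition}[\cite{wbj}]
The vector $\bb$ is a {\bf heavy traffic equilibrium} if, for every $i$, the
priority $\beta_i$ minimizes $c_iV^{HT}(\beta;\bb)+\beta^\alpha$ over
$\beta>0$.
\end{definition}

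The next two theorems contain the main result of \cite{wbj}.

\begin{theorem}\label{thm:hte}
For every $\alpha>0$ there is exactly one HTE, namely
\begin{equation}\label{eq:hte}
\beta_i^*=c_i^{\frac1{\alpha+1}}
\left[\frac{\rho}{\alpha(1-\rho)S_1}\right]^{\frac1\alpha},
\qquad S_1=\sum_j\lambda_jc_j^{-\frac1{\alpha+1}}.
\end{equation}
\end{theorem}

As in \cite{wbj}, the notation $\rho\to1$ refers to a sequence of systems with
fixed $\mu$, $\alpha$ and costs, in which $\rho_j\to\bar\rho_j\ge0$ and
$\sum_j\bar\rho_j=1$. Each system has its own HTE $\bb^*$. Along the sequence,
$S_1$ tends to a positive limit $\bar S_1$. Put
\[
r=\frac{\beta_1^*}{\beta_K^*}=\left(\frac{c_1}{c_K}\right)^{\frac1{\alpha+1}},
\qquad
\varphi(\delta)=\frac\alpha\delta+\delta^\alpha-\alpha-1 .
\]

\begin{theorem}\label{thm:main}
For every class $i$, every $\delta>0$ and every $\rho<1$, we have
$\varphi(\delta)\ge0$ and
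\begin{equation}\label{eq:gain}
\bigl|G_i(\delta;\bb^*)+\varphi(\delta)(\beta_i^*)^\alpha\bigr|
\le\frac{4c_ir^2}{\lambda}\max\{\delta,1/\delta\}^2 .
\end{equation}
Moreover, for every $\delta\ge0$,
\begin{equation}\label{eq:limit}
\lim_{\rho\to1}\,(1-\rho)\,G_i(\delta;\bb^*)\le0 .
\end{equation}
The limit equals $-\varphi(\delta)c_i^{\alpha/(\alpha+1)}/(\alpha\bar S_1)$
for $\delta>0$, and $-\infty$ for $\delta=0$.
\end{theorem}

Statement \eqref{eq:limit} is \cite[Theorem~6]{wbj}. A few more lines remove
both the scaling by $1-\rho$ and the restriction to a fixed $\delta$.

\begin{corollary}\label{cor:uniform}
Let $D=\max\{e,\,1+1/\alpha\}$. For every class $i$ and every $\rho<1$,
\[
\sup_{\delta\ge0}G_i(\delta;\bb^*)\le\frac{4c_ir^2D^2}{\lambda}.
\]
\end{corollary}

\section{Efficiency}\label{sec:eff}

For completeness we include the price of anarchy bound of
\cite[Theorem~8]{wbj}. It compares the processing cost
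$\mathcal C=\sum_i\lambda_ic_iV^{HT}(\beta_i^*;\bb^*)$ of the HTE with
$\mathcal C^{opt}$, the value of $\sum_ic_i\E N_i$ under the $c\mu$ rule. That
rule gives preemptive priority to the classes in order of decreasing cost.

\begin{theorem}\label{thm:poa}
If $K\ge2$, then
\[
\frac{\mathcal C}{\mathcal C^{opt}}
<\frac{1+\sum_{i<K}(\lambda_i/\lambda_K)(c_i/c_K)^{\frac\alpha{\alpha+1}}}
{1+\sum_{i<K}(\lambda_i/\lambda_K)(c_i/c_K)^{-\frac1{\alpha+1}}}
<1+\frac{\lambda-\lambda_K}{\lambda_K}
\left(\frac{c_1}{c_K}\right)^{\frac\alpha{\alpha+1}}.
\]
If $K=1$, all three expressions equal one.
\end{theorem}

\section{Discussion and Conclusions}\label{sec:dis}

The simplification lies in the passage from the true queue to its
approximation. Lemma~\ref{lem:mean} and Theorem~\ref{thm:error}, both proved
in full below, replace the recursion over states, the state space collapse
theorem and the uniform integrability argument. Theorems~\ref{thm:hte} and
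\ref{thm:poa} already had elementary proofs, and ours are condensed versions
of those in \cite{wbj}. We end with two remarks.

{\em Sharpness.} Take $K=1$ and $\beta_1=1$. Solving \eqref{eq:mean} gives
\[
V(\beta)-V^{HT}(\beta)=\frac{\beta^2-1}{\mu\beta(1-\rho+\beta)}.
\]
At $\beta=1/\kappa$ this tends to $-(\kappa^2-1)/\mu$ as $\rho\to1$. So the
error need not vanish in heavy traffic, and the constant $2$ in
Theorem~\ref{thm:error} cannot be replaced by any number below $1$.

{\em Scope.} The argument concerns means, and does not recover the
distributional limits of \cite{rs,van}. Like \cite[Theorem~6]{wbj}, our
results measure the quality of the HTE by the gain from deviating. They do not
estimate its distance from an exact Nash equilibrium.

\appendix[Proofs of Theorems]

\subsection{Proof of Lemma~\ref{lem:mean}}

A tagged job of priority $\beta$ enters the stationary queue at time $0$ and
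leaves at time $T$. It has left by the time the system empties. A stable M/M/1
queue with $n$ jobs empties in mean time $n/(\mu-\lambda)$, so
$V(\beta)=\E T$ is finite.

Call another job a {\em companion} if it is present at time $0$ or arrives
during $(0,T]$. Since $T$ is a stopping time and arrivals are Poisson, the
expected number of class $i$ companions is
\[
\E N_i+\lambda_i\E T=\lambda_i\bigl[V(\beta_i)+V(\beta)\bigr].
\]

Consider the first moment at which a given class $i$ companion and the tagged
job are both present. Conditionally on the initial job counts and on the
arrivals and departures up to that moment, their remaining requirements $R'$
and $R$ are independent exponentials of rate $\mu$. Until one of the two
leaves, they are served in the ratio $\beta_i:\beta$, whatever other jobs come
and go. So the service that the companion receives during $[0,T]$ is
$\min\{R',\,\beta_iR/\beta\}$, which has conditional mean
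\[
\frac1{\mu+\mu\beta/\beta_i}=\frac1\mu\cdot\frac{\beta_i}{\beta+\beta_i}.
\]

The server is busy throughout $[0,T]$. Hence $T$ is the requirement of the
tagged job, of mean $1/\mu$, plus the service given to its companions during
$[0,T]$. Whether a job is a companion is determined by the history on which we
conditioned, and all terms are nonnegative. We may therefore sum the
conditional means to get
\[
V(\beta)=\frac1\mu+\sum_i\frac1\mu\cdot\frac{\beta_i}{\beta+\beta_i}\cdot
\lambda_i\bigl[V(\beta_i)+V(\beta)\bigr],
\]
which is \eqref{eq:mean}. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:error}}

Put $u(z)=zV(z)$. Subtracting $\lambda V(z)$ from both sides of
\eqref{eq:mean}, taken at priority $z$, gives
\begin{equation}\label{eq:diff}
(\mu-\lambda)V(z)=1+\sum_i\lambda_i\,\frac{u(\beta_i)-u(z)}{z+\beta_i}.
\end{equation}
Let $B$ be the largest element of $\{\beta,\beta_1,\dots,\beta_K\}$. On this
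finite set, let $u$ be smallest at $x$ and largest at $y$.
Equation~\eqref{eq:total} says that
$\sum_i(\lambda_i/\beta_i)u(\beta_i)=h\sum_i\lambda_i/\beta_i$. Thus $h$ is a
weighted average of the $u(\beta_i)$, and both $h$ and $u(\beta)$ lie in the
interval $[u(x),u(y)]$.

Subtract \eqref{eq:diff} at $y$ from \eqref{eq:diff} at $x$. Every numerator
below is nonnegative and every denominator is at most $2B$, so
\[
(\mu-\lambda)\bigl[V(x)-V(y)\bigr]
=\sum_i\lambda_i\left[\frac{u(\beta_i)-u(x)}{x+\beta_i}
+\frac{u(y)-u(\beta_i)}{y+\beta_i}\right]
\ge\frac{\lambda}{2B}\bigl[u(y)-u(x)\bigr].
\]
Since $V(y)\ge0$, $u(x)\le h$ and $\gamma\ge1/B$, the left side is at most
$(\mu-\lambda)h/x=1/(\gamma x)\le B/x\le\kappa$. Therefore
\[
\bigl|V(\beta)-V^{HT}(\beta)\bigr|=\frac{|u(\beta)-h|}{\beta}
\le\frac{u(y)-u(x)}{\beta}\le\frac{2B\kappa}{\lambda\beta}
\le\frac{2\kappa^2}{\lambda},
\]
as claimed. \hfill$\blacksquare$

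\subsection{Proof of Theorem~\ref{thm:hte}}

For fixed $\bb$, the function $c_ih/\beta+\beta^\alpha$ has derivative
$(\alpha\beta^{\alpha+1}-c_ih)/\beta^2$, which changes sign once, from
negative to positive. So $\bb$ is an HTE if and only if
\begin{equation}\label{eq:foc}
c_ih(\bb)/\beta_i=\alpha\beta_i^\alpha\qquad\text{for all }i.
\end{equation}
This forces $\beta_i=tc_i^{1/(\alpha+1)}$ for some $t>0$. For such a vector,
$\gamma=S_1/(\lambda t)$ and $h=\rho t/((1-\rho)S_1)$. Then \eqref{eq:foc} is
equivalent to $\alpha t^\alpha=\rho/((1-\rho)S_1)$, whose only positive
solution gives \eqref{eq:hte}. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:main}}

Write $p=(\beta_i^*)^\alpha$. By \eqref{eq:foc}, for $\delta>0$,
\begin{equation}\label{eq:cost}
c_iV^{HT}(\delta\beta_i^*;\bb^*)=\alpha p/\delta .
\end{equation}
If $V$ is replaced by $V^{HT}$, the gain therefore becomes
$-\varphi(\delta)p$, and this is nonpositive because $\bb^*$ is an HTE. The
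replacement affects two terms. Theorem~\ref{thm:error} applies to each with
$\kappa\le r\max\{\delta,1/\delta\}$, which proves \eqref{eq:gain}.

As $\rho\to1$, we have $\lambda\to\mu$ and, by \eqref{eq:hte},
$(1-\rho)p\to c_i^{\alpha/(\alpha+1)}/(\alpha\bar S_1)$. Multiplying
\eqref{eq:gain} by $1-\rho$ gives the stated limit for $\delta>0$. For
$\delta=0$, Theorem~\ref{thm:error} at $\beta_i^*$ and the value of $V(0)$
give
\[
G_i(0;\bb^*)=(1+\alpha)p+O(1)-\frac{c_i}{\mu(1-\rho)^2},
\]
so the limit is $-\infty$. \hfill$\blacksquare$

\subsection{Proof of Corollary~\ref{cor:uniform}}

Keep $p=(\beta_i^*)^\alpha$ and put $\eta=2c_ir^2D^2/\lambda$. For
$1/D\le\delta\le D$, the gain is at most $2\eta$ by \eqref{eq:gain}. By
\eqref{eq:cost} and Theorem~\ref{thm:error}, the true cost without deviation
is at most $(1+\alpha)p+\eta$. It suffices to show that each remaining
deviation costs at least $(1+\alpha)p-\eta$.

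If $\delta>D$, the payment alone is at least $e^\alpha p\ge(1+\alpha)p$. For
$\delta<1/D$, solve \eqref{eq:mean} for $V(\beta)$. The result is a ratio of
positive quantities whose numerator decreases and whose denominator increases
in $\beta$, so $V$ is decreasing. Hence, again by \eqref{eq:cost} and
Theorem~\ref{thm:error},
\[
c_iV(\delta\beta_i^*)\ge c_iV(\beta_i^*/D)\ge\alpha Dp-\eta
\ge(1+\alpha)p-\eta ,
\]
which completes the proof. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:poa}}

By \eqref{eq:foc} and \eqref{eq:hte},
\[
\mathcal C=\alpha\sum_i\lambda_i(\beta_i^*)^\alpha
=\frac{\rho}{(1-\rho)S_1}\sum_i\lambda_ic_i^{\frac\alpha{\alpha+1}}.
\]
Under the $c\mu$ rule the total number of jobs is again an M/M/1 queue. So
$\mathcal C^{opt}\ge c_K\rho/(1-\rho)$, with equality if $K=1$. The inequality
is strict if $K\ge2$, since $c_1>c_K$ and $\E N_1>0$. In that case
\[
\frac{\mathcal C}{\mathcal C^{opt}}
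<\frac{\sum_i\lambda_ic_i^{\alpha/(\alpha+1)}}{c_KS_1}.
\]
Dividing numerator and denominator by $\lambda_Kc_K^{\alpha/(\alpha+1)}$ gives
the first bound. The second follows because the resulting denominator exceeds
one and $c_i\le c_1$. \hfill$\blacksquare$

\end{document}
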